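\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\let\Im\relax
\DeclareMathOperator{\Im}{Im}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[Irreducibility of Faber polynomials of prime degree]
{Quasimodular forms, Newton polygons and the irreducibility of Faber polynomials of prime degree}
\author{Claude}
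\date{Autonomous unpublished manuscript}

\begin{abstract}
The image of $j-744$ under the $m$-th Hecke operator is a polynomial $J_m$ in Klein's
$j$-invariant, and Ono conjectured that every $J_m$ is irreducible over $\Q$.  We prove the
conjecture for all sufficiently large primes $m=p$.  For $p>10^{14}$ the only possible obstruction
is a root at $744$, which a transcendence measure excludes beyond an effective bound.  We also
treat certain composite degrees, obtain results on the Galois groups, and prove an analogue for
every Hauptmodul with integer coefficients, in particular for all McKay-Thompson series.  The main
step is a bound of order $\sqrt p$ for the multiplicities of the roots of $J_p'/p$ modulo $p$, which
comes from a quasimodular form of small weight vanishing to order exactly $p$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hecke operators and Klein's $j$-invariant}

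Let $z$ be a point of the upper half plane $\h$, put $q=e^{2\pi iz}$, and let
$$
j(z)=q^{-1}+744+\sum_{n\geq1}c(n)q^n=q^{-1}+744+196884q+\cdots.
$$
A modular function for $\SL(2,\Z)$ without poles in $\h$ is a polynomial in $j$.  Hence for each
$m\geq1$ there is a polynomial $J_m$, the $m$-th Faber polynomial of $j$, such that
$$
J_m(j(z))=\sum_{ad=m}\ \sum_{b=0}^{d-1}\left(j\Big(\frac{az+b}{d}\Big)-744\right)=q^{-m}+O(q).
$$
It is monic of degree $m$ and has integer coefficients.  For example, $J_1(x)=x-744$ and
$J_2(x)=x^2-1488x+159768$.

These polynomials encode the replication formulas of Conway and Norton \cite{CN79}, which are
central to Borcherds' proof of the moonshine conjectures \cite{Bo92}.  Their values on the divisor
of a modular form determine the exponents of its product expansion; see \cite{BKO04}.  Their
zeros were located by Asai, Kaneko and Ninomiya \cite{AKN97}, who proved that they are simple and
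lie in the interval $(0,1728)$.

\subsection{Ono's conjecture}

Much less is known about the zeros as algebraic numbers.  The following statement goes back to
\cite[Problem 4.30]{On04}.

\begin{conjecture}[Ono]\label{conj}
For every $m\geq1$, the polynomial $J_m$ is irreducible over $\Q$.
\end{conjecture}

The closest earlier work is that of Guerzhoy \cite{Gu08}, who proved the conjecture for certain
infinite families of $m$.  To our knowledge, it has not been known for infinitely many primes.
The parallel question of Gekeler \cite{Ge01} on the zeros of the Eisenstein series $E_k$ was
answered by Gonz\'alez \cite{Go22} when $k/12$ is a power of two, and Chiriac and Jorza
\cite{CJ26} extended his result to related families.  Both proofs show that a Newton polygon
has a single edge.

For a prime $p$ it is natural to try the same approach, because
$J_p(x)\equiv(x-744)^p \pmod p$.  Eisenstein's criterion applies precisely when
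\begin{align}\label{wieferich}
J_p(744)\not\equiv0\pmod{p^2}.
\end{align}
This condition can be tested for any given $p$.  However, it resembles the condition that $p$ is
not a Wieferich prime, and we do not know how to prove it for infinitely many $p$.

\subsection{Our main result}

We prove irreducibility without deciding whether \eqref{wieferich} holds.

\begin{theorem}\label{main}
There is an effectively computable constant $p_0$ such that $J_p$ is irreducible over $\Q$ for
every prime $p>p_0$.  More precisely:
\begin{enumerate}
\item If $p>10^{14}$ is prime and $J_p(744)\neq0$, then $J_p$ is irreducible over $\Q$.
\item We have $J_p(744)\neq0$ for all primes $p$ beyond an effectively computable bound, and for
all primes $p\equiv3\pmod 8$.
\end{enumerate}
\end{theorem}

Thus the prime case of Conjecture~\ref{conj} is reduced to a finite computation.  We have not
carried out that computation, and we do not prove the conjecture for general composite $m$.

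\subsection{Extensions of the main theorem}

The argument does reach some composite degrees.

\begin{theorem}\label{composite}
For each $n\geq1$ there is an effectively computable $p_0(n)$ with the following property.  For
every prime $p>p_0(n)$, the number of irreducible factors of $J_{np}$ over $\Q$ is at most the
number of irreducible factors of $J_n$ over $\F_p$.  In particular, $J_{np}$ is irreducible over
$\Q$ if $J_n$ is irreducible modulo $p$.
\end{theorem}

For instance, $J_2(x)=(x-744)^2-36\cdot10938$, so $J_{2p}$ is irreducible for all large primes $p$
modulo which $10938$ is a quadratic non-residue.  More generally, if $\ell$ is prime and $J_\ell$ is
irreducible, then its Galois group contains an $\ell$-cycle.  By Chebotarev's theorem, $J_{\ell p}$
is then irreducible for a set of primes $p$ of positive density.

Our next result concerns Galois groups.

\begin{theorem}\label{galois}
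Let $p>40$ be a prime with $p\not\equiv7\pmod8$ such that $J_p$ is irreducible.  Then the Galois
group of $J_p$ over $\Q$ is not solvable.  It is $A_p$ or $S_p$, unless possibly
$p=(s^n-1)/(s-1)$ for a prime power $s$ and some $n\geq2$.
\end{theorem}

Finally, let $\Gamma\subset\SL(2,\R)$ be a Fuchsian group of finite covolume and genus zero, with
a cusp at $i\infty$ whose stabilizer acts as the group generated by $z\mapsto z+1$.  Let
$f=q^{-1}+O(q)$ be its normalized Hauptmodul, and define the monic polynomials $F_m$ by
$F_m(f)=q^{-m}+O(q)$.

\begin{theorem}\label{hauptmodul}
Assume that $f$ has integer coefficients.  Then, for every sufficiently large prime $p$, the
polynomial $F_p(x)$ is the product of a power of $x$ and a polynomial irreducible over $\Q$.
\end{theorem}

By \cite{Bo92}, this applies to every McKay-Thompson series of the monster.  The power of $x$
cannot be omitted: if $f$ is an odd function of $q$, such as $\sqrt{j(2z)-1728}$, then $F_p$ is an
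odd polynomial for $p>2$.

\subsection{The method of proof}

We compare two estimates for the degree of a hypothetical small factor of $J_p$.

The first is $p$-adic.  Suppose that $744$ is a root of multiplicity $k$ of $J_p'/p$ modulo $p$.
Then the coefficient of $q^p$ in $(j-744)^{-i}$ vanishes modulo $p$ for $1\leq i\leq k$.  That
coefficient also vanishes for every derivative $q\,dh/dq$.  Modulo derivatives, a quasimodular
function of weight zero can be replaced by a modular function.  Hence the vanishing spreads from
$k$ modular functions to a space of quasimodular functions whose dimension has order $k^2$.  If $k$
is much larger than $\sqrt p$, we find in this space a series beginning with $q^p$, which is a
contradiction.  The Newton polygon of $J_p$ therefore has an edge which gives an irreducible factor
of degree at least $p-12\sqrt p$.

The second estimate is archimedean.  After translation by $744$, the power sums of the roots of
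any rational factor of $J_p$ are divisible by $p$.  The roots are real and bounded, so a factor
other than $x-744$ has degree at least a constant times $p$.

Several of the tools are well known.  The use of Newton polygons goes back to Dumas \cite{Du06},
and the use of an auxiliary function with a zero of high order in characteristic $p$ is in the
spirit of Stepanov \cite{St69}.  The reduction of depth modulo derivatives is standard; see
\cite[Section 5.3]{Za08}.  Our zero estimate adapts to characteristic $p$ the resultant argument
described by Bosser and Pellarin \cite[Section 1.1]{BP09}, which rests on a lemma of Nesterenko
\cite[Chapter 10, Lemma 5.2]{NP01}.  For other bounds of Sturm type for quasimodular forms, see
\cite{Cr26}.

\subsection{Outline of the paper}

Section~\ref{background} fixes notation and states the results which we quote.  The auxiliary
form is constructed in section~\ref{vanishing} and applied in section~\ref{large}.
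Theorems~\ref{main} and~\ref{composite} are proved in section~\ref{small}, Theorem~\ref{galois} in
section~\ref{groups}, and Theorem~\ref{hauptmodul} in section~\ref{genus zero}.
Section~\ref{conclusion} describes what remains open.

\section{Background material}\label{background}

\subsection{Preliminary notation}

We write $D=q\,d/dq$.  For a Laurent series $h$ in $q$, we denote by $[q^m]h$ the coefficient of
$q^m$ and by $\ord h$ the order at $q=0$, with $\ord0=\infty$.  The letter $p$ denotes a prime,
$\K$ is an algebraic closure of $\F_p$, and a bar indicates reduction modulo $p$.  Factors of monic
polynomials are taken to be monic.

\subsection{Faber polynomials}

Let $f\in q^{-1}+\Z[[q]]$, and let $F_m\in\Z[x]$ be the unique polynomial with
$F_m(f)=q^{-m}+O(q)$.  The classical generating series is
\begin{align}\label{generating}
\sum_{m\geq0}F_m(x)q^m=-\frac{Df}{f-x}.
\end{align}
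Define monic polynomials $G_m\in\Z[x]$ of degree $m-1$ by
\begin{align}\label{G defin}
\sum_{m\geq1}G_m(x)q^m=\frac1{f-x}.
\end{align}
The derivative of \eqref{generating} with respect to $x$ is the image of \eqref{G defin} under $D$,
so
\begin{align}\label{derivative}
F_m'=mG_m.
\end{align}
Moreover, $F_n(f)^p\equiv q^{-np}+O(q)\pmod p$.  A polynomial in $f$ is determined by the terms of
non-positive order in its expansion, and therefore
\begin{align}\label{frobenius}
F_{np}\equiv F_n^{\,p}\pmod p.
\end{align}

\subsection{Quasimodular forms modulo $p$}

Let $p\geq5$.  We grade the polynomial ring $\cR=\K[P,Q,R]$ by giving $P,Q,R$ the weights $2,4,6$.
Let $\cR_w$ be its part of weight $w$, and put $\cM_w=\cR_w\cap\K[Q,R]$.  The depth of an element is
its degree in $P$.  Substituting the normalized Eisenstein series $E_2,E_4,E_6$ for $P,Q,R$ assigns
to each $X\in\cR$ an expansion in $\K[[q]]$, and $\ord X$ means the order of that expansion.  The
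element $\Delta=(Q^3-R^2)/1728$ has order one.

By Ramanujan's equations \cite[Section 5.1]{Za08}, the operator $D$ on expansions is induced by the
derivation $\partial$ with
$$
\partial P=\frac{P^2-Q}{12},\qquad \partial Q=\frac{PQ-R}{3},\qquad \partial R=\frac{PR-Q^2}{2}.
$$
In particular,
\begin{align}\label{serre}
\partial g=\frac{w}{12}Pg+\vartheta g \quad\text{with}\quad \vartheta g\in\cM_{w+2},
\quad\text{for all } g\in\cM_w.
\end{align}

If $g\in\cM_w$ has positive order, then $g(1,1)=0$.  By homogeneity, $g$ then vanishes on the curve
$Q^3=R^2$, so $\Delta$ divides $g$.  Induction gives
\begin{align}\label{valence}
\ord g\leq w/12 \quad\text{for all non-zero } g\in\cM_w.
\end{align}
Finally, the dimensions of $\cM_{12a},\cM_{12a+2},\ldots,\cM_{12a+10}$ add up to $6a+5$, and
$\dim\cM_{12N}=N+1$.  Hence
\begin{align}\label{dimension}
\dim\cR_{12N}=3N(N+1)+1.
\end{align}

\subsection{Results from the literature}\label{quoted}

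We use the following theorems.
\begin{enumerate}
\item[(A)] (Asai, Kaneko and Ninomiya \cite{AKN97}.)  For $m\geq1$, the roots of $J_m$ are simple
and lie in $(0,1728)$.
\item[(B)] (Masser \cite[Theorem I]{Ma75}; see \cite{Ha15} for a sharper bound.)  Let $z_0\in\h$ be
such that $j(z_0)$ is algebraic and $z_0$ is not imaginary quadratic.  There is an effectively
computable $c>0$ such that $|z_0-\beta|>c\exp(-(\log H)^4)$ for every quadratic number $\beta$ whose
minimal polynomial over $\Z$ has coefficients of absolute value at most $H$.
\item[(C)] (Lehner \cite{Le49}, Kolberg \cite{Ko61}.)  Modulo $2^{12}$, the coefficient $c(2n)$ is
congruent to $2^{11}\sigma_7(n)$ for odd $n$ and to $0$ for even $n$.  Equivalently,
$$
\sum_{n\geq1}c(2n)q^{2n}\equiv2^{11}\sum_{b>0\text{ odd}}q^{2b^2}\pmod{2^{12}}.
$$
\item[(D)] (See \cite{SD73}.)  The series $\Delta=q\prod(1-q^n)^{24}=\sum\tau(n)q^n$ satisfies
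$\Delta\equiv\sum_{a>0\text{ odd}}q^{a^2}\pmod2$, and $\tau(p)\equiv1+p\pmod8$ for odd primes $p$.
\end{enumerate}

\section{Orders of vanishing of quasimodular forms modulo $p$}\label{vanishing}

Throughout this section $p\geq5$.  We first bound the order of a quasimodular form from above,
and then construct forms of prescribed order.

\subsection{A zero estimate}

\begin{lemma}\label{darboux}
Let $0<w<p$, and suppose that $X\in\cR_w$ is not divisible by $\Delta$.  Then $X$ does not divide
$\partial X$.
\end{lemma}
\begin{proof}
Let $s$ be the depth of $X$, and let $g\in\cM_{w-2s}$ be the coefficient of $P^s$.  By
\eqref{serre}, the element $\partial X$ has depth at most $s+1$, and its coefficient of $P^{s+1}$ is
\begin{align}\label{top}
\Big(\frac{w-2s}{12}+\frac{s}{12}\Big)g=\frac{w-s}{12}\,g.
\end{align}
Suppose that $X$ divides $\partial X$.  Since $\cR_2=\K P$, we get $\partial X=cPX$ with
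$c=(w-s)/12$.  Here $c\neq0$, because $0<w/2\leq w-s<p$.

Consider the homomorphism $\cR\to\K[\mu,\xi]$ given by $P\mapsto\mu+\xi$, $Q\mapsto\mu^2$,
$R\mapsto\mu^3$.  Its kernel is $(\Delta)$, so the image $X^*$ of $X$ is non-zero.  A check on the
three generators shows that it carries $\partial$ to the derivation $\partial^*$ with
$$
\partial^*\mu=\frac{\mu\xi}{6},\qquad \partial^*\xi=\frac{\xi^2}{12}.
$$
Let $\xi^e$ be the exact power of $\xi$ dividing $X^*$.  Then $\xi^{e+1}$ divides $\partial^*X^*$ but
does not divide $c(\mu+\xi)X^*$.  This is a contradiction.
\end{proof}

\begin{lemma}\label{zero estimate}
If $w<p$, then every non-zero $X\in\cR_w$ satisfies $\ord X\leq w(w+2)/24$.
\end{lemma}
\begin{proof}
The factors of $X$ are homogeneous, and the function $w(w+2)$ is superadditive.  We may therefore
assume that $X$ is irreducible.  If its depth $s$ is zero, we apply \eqref{valence}.

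Let $s\geq1$ and put $Y=\partial X-\frac{w-s}{12}PX$.  By \eqref{top}, the depth of $Y$ is at most
$s$.  Since $D$ does not decrease orders, $\ord Y\geq\ord X$.  By Lemma~\ref{darboux}, $X$ does not
divide $Y$.  Hence the resultant $\rho$ of $X$ and $Y$ with respect to $P$, formed with formal
degrees $s$ and $s$, is a non-zero element of $\K[Q,R]$.  Its weight is
$s(w-2s)+s(w+2)=2s(w+1-s)$, and it lies in the ideal $(X,Y)$.  From \eqref{valence} and $s\leq w/2$
we obtain
$$
\ord X\leq\ord\rho\leq\frac{s(w+1-s)}{6}\leq\frac{w(w+2)}{24},
$$
as claimed.
\end{proof}

\subsection{Forms of prescribed order}

\begin{proposition}\label{prescribed}
Let $m\geq0$ be an integer with $24m<p^2$.  There exist an integer $N$ with
$0\leq N\leq\frac53\sqrt m+2$ and an element $X\in\cR_{12N}$ with $\ord X=m$.
\end{proposition}
\begin{proof}
We argue by induction on $m$.  For $m\leq6$ we have $m\leq\frac53\sqrt m+2$, and we take
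$X=\Delta^m$.

Let $m\geq7$, and let $L\geq1$ be the largest integer with $L(6L+1)\leq m$.  Then
$(12L)^2<24m<p^2$.  By \eqref{dimension}, some non-zero $X_1\in\cR_{12L}$ has order at least
$3L(L+1)$.  By Lemma~\ref{zero estimate}, its order is at most $L(6L+1)\leq m$.  Put
$m'=m-\ord X_1$, so that $0\leq m'<m$.

The maximality of $L$ gives $m\leq6(L+1)^2+L\leq\frac{25}{4}(L+1)^2$.  Consequently,
$$
m'\leq m-3L(L+1)\leq m-\tfrac65L\sqrt m\leq\big(\sqrt m-\tfrac35L\big)^2.
$$
Since $\sqrt m\geq L$, this shows that $L+\frac53\sqrt{m'}\leq\frac53\sqrt m$.  It remains to multiply
$X_1$ by the form of order $m'$ given by the induction hypothesis.
\end{proof}

\section{Large irreducible factors}\label{large}

\subsection{Multiplicities of the roots of $G_m$ modulo $p$}

In this subsection $f=j$, so that $G_m=J_m'/m$.

\begin{theorem}\label{multiplicity}
Let $m=np$, where $p>2000n$.  Then every root of $\overline{G}_m$ in $\K$ has multiplicity at most
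$12\sqrt m-1$.
\end{theorem}
\begin{proof}
Let $\alpha\in\K$ be a root of multiplicity $k$.  For $h\in\K[[q]]$ put $\lambda(h)=[q^m]h$.  Since
$p$ divides $m$,
\begin{align}\label{kills D}
\lambda(Dh)=0\quad\text{for all } h\in\K[[q]].
\end{align}
Let $H=Q^3-\alpha\Delta\in\cM_{12}$.  Its expansion is a unit of $\K[[q]]$, and
$(j-\alpha)^{-1}=\Delta/H$.  By \eqref{G defin},
$$
\overline{G}_m(\alpha+y)=\sum_{i\geq1}\lambda\big((\Delta/H)^i\big)y^{i-1}.
$$
As $\lambda(1)=0$, it follows that $\lambda((\Delta/H)^i)=0$ for $0\leq i\leq k$.

We claim that, for $0\leq s\leq p-2$ and $a\geq0$ with $a+s\leq k$,
\begin{align}\label{claim}
\lambda(X/H^a)=0\quad\text{for every $X\in\cR_{12a}$ of depth at most $s$.}
\end{align}
For $s=0$ this holds because the elements $\Delta^iH^{a-i}$ with $0\leq i\leq a$ form a basis of
$\cM_{12a}$.  Let $s\geq1$ and assume the claim for $s-1$.  It suffices to consider $X=gP^s$ with
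$g\in\cM_{12a-2s}$.  Applying \eqref{serre} to $g$ and to $H$, we find
\begin{align}\label{reduction}
D\Big(\frac{gP^{s-1}}{H^a}\Big)
=\Big(\frac{12a-2s}{12}+\frac{s-1}{12}-a\Big)\frac{gP^s}{H^a}+\frac{X_1}{H^{a+1}}
=-\frac{s+1}{12}\,\frac{X}{H^a}+\frac{X_1}{H^{a+1}},
\end{align}
where
$$
X_1=(H\,\vartheta g-a\,g\,\vartheta H)P^{s-1}-\frac{s-1}{12}\,gQHP^{s-2},
$$
the last term being absent for $s=1$.  The element $X_1$ has weight $12(a+1)$ and depth at most
$s-1$.  Hence $\lambda(X_1/H^{a+1})=0$ by the induction hypothesis.  Since $s+1\neq0$ in $\K$,
equations \eqref{kills D} and \eqref{reduction} prove \eqref{claim}.

Now take $X\in\cR_{12N}$ of order $m$ as in Proposition~\ref{prescribed}.  Its depth is at most
$6N$, and $\lambda(X/H^N)\neq0$.  Because $m>2000$ and $p>2000n$,
$$
6N+1\leq7N\leq\tfrac{35}{3}\sqrt m+14\leq12\sqrt m<p/2.
$$
If $k\geq7N$, then \eqref{claim} with $a=N$ and $s=6N$ gives a contradiction.  Thus
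$k\leq7N-1\leq12\sqrt m-1$.
\end{proof}

\subsection{The Newton polygon}

The next lemma holds for any $f\in q^{-1}+\Z[[q]]$.

\begin{lemma}\label{newton}
Let $m=np$ with $p\nmid n$, and let $1\leq\kappa<p/2$.  Assume that $\overline{F}_n$ is separable and
that $\overline{G}_m$ vanishes to order at most $\kappa-1$ at each root of $\overline{F}_n$.  Then
$$
F_m=A_1\cdots A_r\,B\quad\text{in } \Z[x],
$$
where the $A_i$ are irreducible over $\Q$, the number $r$ is at most the number of irreducible
factors of $\overline{F}_n$ over $\F_p$, and $\deg B\leq n\kappa$.
\end{lemma}
\begin{proof}
Let $\alpha\in\K$ be a root of $\overline{F}_n$.  Lift it to an integer $a$ of a finite unramified
extension $E$ of $\Q_p$, and normalize the valuation by $v(p)=1$.  Write $F_m(a+y)=\sum b_iy^i$.
By \eqref{frobenius}, we have $v(b_i)\geq1$ for $i<p$ and $v(b_p)=0$.

Let $k$ be the order of $\overline{G}_m$ at $\alpha$.  By \eqref{derivative}, $(k+1)b_{k+1}$ is $m$
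times a unit.  Since $k+1\leq\kappa<p$, we get $v(b_{k+1})=1$.  Let $e\leq\kappa$ be the least index
with $v(b_e)=1$.  The line through $(e,1)$ and $(p,0)$ has height $p/(p-e)<2$ at the abscissa $0$,
whereas $v(b_i)\geq2$ for $i<e$.  Hence all other points $(i,v(b_i))$ lie strictly above this line,
and the segment from $(e,1)$ to $(p,0)$ is an edge of the Newton polygon.

It follows that exactly $p-e$ roots $x$ of $F_m$ satisfy $v(x-a)=1/(p-e)$.  Each of them has degree
at least $p-e$ over $E$, so they are all conjugate over $E$.  They are therefore roots of a single
factor $A_\alpha$ of $F_m$ which is irreducible over $\Q$.

The multiplicity of $\alpha$ in $\overline{A}_\alpha$ is at least $p-\kappa>p/2$, while its
multiplicity in $\overline{F}_m$ is $p$.  This property determines $A_\alpha$.  Since
$\overline{A}_\alpha$ has coefficients in $\F_p$, we get $A_{\alpha^p}=A_\alpha$.  Let $A_1,\ldots,A_r$ be
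the distinct polynomials among the $A_\alpha$.  Then $r$ is at most the number of Frobenius orbits
of roots of $\overline{F}_n$, and $\deg(A_1\cdots A_r)\geq n(p-\kappa)$.
\end{proof}

\section{Excluding small factors}\label{small}

\subsection{A lower bound for the degree}

\begin{lemma}\label{trace}
Let $A$ be an irreducible factor of $J_{np}$ over $\Q$ which does not divide $J_n$, and let $d$ be
its degree.  Then $d>p/1728^{2n}$.  If $n=1$, then $d>p/732096$.
\end{lemma}
\begin{proof}
Let $x_1,\ldots,x_d$ be the roots of $A$, and put $y_i=J_n(x_i)$.  By (A), the $y_i$ are non-zero
real numbers with $|y_i|<1728^n$.  By \eqref{frobenius}, each $y_i^p/p$ is an algebraic integer, so
$y_i$ lies in every prime ideal above $p$.  Hence the rational integers
$$
s_1=\sum_i y_i\qquad\text{and}\qquad s_2=\sum_i y_i^2
$$
are divisible by $p$.  As $s_2>0$, we get $p\leq s_2<1728^{2n}d$.

Now let $n=1$, so that $-744<y_i<984$.  If $s_1\neq0$, then $p\leq|s_1|<984d$.  If $s_1=0$, then
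$$
0<\sum_i(y_i+744)(984-y_i)=732096\,d-s_2\leq732096\,d-p.
$$
In both cases $d>p/732096$.
\end{proof}

\subsection{Common roots}

\begin{lemma}\label{coprime}
For each $n\geq1$ there is an effectively computable $m_0(n)$ such that $J_m$ and $J_n$ have no
common root for $m>m_0(n)$.
\end{lemma}
\begin{proof}
Let $\alpha$ be a root of $J_n$.  By (A), we have $\alpha=j(z_0)$ with $z_0=u+iv$, $|z_0|=1$ and
$0<u<1/2$.  Every singular modulus has a conjugate outside $(0,1728)$, namely the one attached to
the principal class.  All conjugates of $\alpha$ lie in $(0,1728)$, so $z_0$ is not imaginary
quadratic.

For coprime integers $c,d$, the number $|cz_0+d|^2=c^2+2ucd+d^2$ equals $1$ if $cd=0$ and is at least
$2-2u>1$ otherwise.  Thus the points of largest imaginary part in the orbit of $z_0$ are the integer
translates of $\pm u+iv$.  As a function of $q$ in the unit disc, $j-\alpha$ therefore has exactly two
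zeros of least modulus, namely $q_0=e^{2\pi iz_0}$ and its complex conjugate, and both are simple.
The principal part of $-Dj/(j-\alpha)$ at $q_0$ is $(1-q/q_0)^{-1}$.  Subtracting the two principal
parts from \eqref{generating} and applying Cauchy's estimate, we obtain
$$
J_m(\alpha)=e^{2\pi mv}\big(2\cos(2\pi mu)+O(e^{-\delta m})\big).
$$
Here $\delta>0$ and the implied constant can be computed from $\alpha$.

If $J_m(\alpha)=0$, there is an odd integer $a$ with $|u-a/(4m)|=O(e^{-\delta m})$.  For large $m$ we
have $0<a<2m$.  The root $\beta\in\h$ of $2mT^2-aT+2m$ lies on the unit circle and has real part
$a/(4m)$, so $|z_0-\beta|=O(e^{-\delta m})$.  On the other hand, (B) gives
$|z_0-\beta|>c\exp(-(\log2m)^4)$.  These inequalities bound $m$ effectively.
\end{proof}

\begin{lemma}\label{dyadic}
For every odd prime $p$ we have
$$
J_p(744)\equiv0\pmod{2^{11}}\qquad\text{and}\qquad J_p'(744)\equiv p(p+1)\pmod8.
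$$
If $p\equiv3\pmod8$, then $J_p(744)\equiv2^{11}\pmod{2^{12}}$.
\end{lemma}
\begin{proof}
Put $f=j-744$.  Since $j=E_4^3/\Delta$, $E_4\equiv1\pmod8$ and $8\mid744$, we have
\begin{align}\label{t mod 8}
1/f\equiv\Delta\pmod8.
\end{align}
By \eqref{G defin} and \eqref{derivative}, $J_p'(744)=p\,[q^p](1/f)$.  The congruence for
$J_p'(744)$ now follows from (D).

Write $f=f_1+f_2$, where $f_1$ is odd and $f_2$ is even in $q$.  By (C), $f_2$ is divisible by
$2^{11}$, and so
$$
Df/f\equiv Df_1/f_1+D(f_2/f_1)\pmod{2^{12}}.
$$
The series $Df_1/f_1$ is even, and $1/f_1\equiv\Delta\pmod2$.  By \eqref{generating}, (C) and (D),
$$
J_p(744)\equiv2^{11}\cdot\#\{(a,b):a,b>0\text{ odd},\ a^2+2b^2=p\}\pmod{2^{12}}.
$$
A prime $p\equiv3\pmod8$ has exactly one such representation.
\end{proof}

\subsection{Proofs of the irreducibility theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $p>10^{14}$ and $J_p(744)\neq0$.  By Theorem~\ref{multiplicity}, we may apply
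Lemma~\ref{newton} with $n=1$ and $\kappa=12\sqrt p$.  Thus $J_p=AB$ with $A$ irreducible and
$\deg B\leq12\sqrt p$.  If $B\neq1$, then Lemma~\ref{trace} applies to an irreducible factor of $B$
and gives
$$
\sqrt p<12\cdot732096=8785152<10^7,
$$
contrary to our assumption.  This proves (1).  Part (2) follows from Lemma~\ref{coprime} with $n=1$
and from Lemma~\ref{dyadic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{composite}]
By (A), the discriminant of $J_n$ is non-zero.  Let $p$ exceed its absolute value, as well as
$2000n$, $m_0(n)$ and $144n^3\cdot1728^{4n}$.  By Theorem~\ref{multiplicity}, Lemma~\ref{newton}
applies with $\kappa=12\sqrt{np}$.  The cofactor $B$ satisfies
$\deg B\leq12n\sqrt{np}<p/1728^{2n}$.  By Lemma~\ref{trace}, every irreducible factor of $B$ divides
$J_n$, and Lemma~\ref{coprime} then shows that $B=1$.
\end{proof}

\section{Galois groups}\label{groups}

We show that a solvable Galois group would force all roots of $J_p$ modulo $2$ into $\F_4$, and that
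the $q$-expansion of $j$ forbids this.

\begin{proof}[Proof of Theorem~\ref{galois}]
Let $f=j-744$, so that $F_p(y)=J_p(744+y)$.  By Lemma~\ref{dyadic}, the $2$-adic valuation of
$F_p(0)$ is at least $11$, and that of $F_p'(0)$ is $1$ or $2$.  Hensel's lemma gives a root
$y_0\in\Z_2$ such that $F_p'(y_0)$ has valuation $1$ or $2$.

Assume that the Galois group is solvable.  By Galois' theorem on solvable transitive groups of
prime degree, only the identity fixes two roots.  Let $E$ be the splitting field of $F_p$ over
$\Q_2$.  The group $\Gal(E/\Q_2)$ fixes $y_0$, so it acts freely on the remaining roots
$y_1,\ldots,y_{p-1}$.  Hence $F_p'(y_0)=\prod_{i\geq1}(y_0-y_i)$ is a norm from $E$, and its valuation
is divisible by the residue degree of $E$.  The residue field of $E$ is thus contained in $\F_4$.

Put $t=1/f$, so that $\Z[[q]]=\Z[[t]]$.  Let $\Pi\in\F_2[t]$ be the reduction of
$$
\prod_{i=0}^{p-1}(1-y_it)=t^pF_p(f)=(t/q)^p+O(t^{p+1}).
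$$
By \eqref{t mod 8}, we have $\Pi=h^8+O(t^{p+1})$, where $h=\prod_{n\geq1}(1-q^n)^{3p}\in\F_2[[t]]$.
Since $\deg\Pi\leq p$, it follows that $\Pi=\Pi_0^8$, where $\Pi_0$ is the truncation of $h$ at degree
$\lfloor p/8\rfloor\geq5$ in $t$.

The reciprocal roots of $\Pi_0$ lie in $\F_4^\times$.  Hence the coefficient of $t^n$ in
$t\Pi_0'/\Pi_0$, for $n\geq1$, depends only on $n$ modulo $3$.  On the other hand,
$t\equiv q+O(q^9)\pmod2$ by (D), and so
$$
t\Pi_0'/\Pi_0=\sum_{n=1}^5\sigma_1(n)t^n+O(t^6)=t+t^2+t^4+O(t^6)\quad\text{in } \F_2[[t]].
$$
The coefficients of $t^2$ and $t^5$ differ, which is a contradiction.

The last assertion follows from the list of transitive groups of prime degree
\cite[Section 4]{Fe80}, which depends on the classification of finite simple groups.  For $p>23$,
such a group is solvable, or contains $A_p$, or lies between $\mathrm{PSL}(n,s)$ and
$\mathrm{P\Gamma L}(n,s)$ with $p=(s^n-1)/(s-1)$.
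\end{proof}

\section{Other genus zero groups}\label{genus zero}

Let $\Gamma$ and $f$ be as in Theorem~\ref{hauptmodul}.  The Schwarzian equation will replace
Ramanujan's equations.  The roots of $F_p$ need not be real, so we also replace the sum of squares
in Lemma~\ref{trace} by a polynomial approximation to $|x|$.

\subsection{The multiplicity estimate}

\begin{lemma}\label{general multiplicity}
The order of $\overline{G}_p$ at $x=0$ is $o(p)$ as $p\to\infty$.
\end{lemma}
\begin{proof}
Put $t=1/f$, $\Omega=t/Dt$ and $u=D\Omega$.  These series lie in $\Z[[q]]=\Z[[t]]$.  Let
$\theta=\Omega D=t\,d/dt$, so that $u=\theta\Omega/\Omega$.  The series
$$
S=\theta u-u^2/2
$$
is the Schwarzian derivative of $z$ with respect to $\log t$.  It equals $t^2\{z,t\}-1/2$, and the
Schwarzian $\{z,t\}$ is a rational function of the Hauptmodul $t$; see \cite{Fo29}.  Since $S$ has
rational Taylor coefficients, there is a non-zero $C\in\Z[t]$ with $CS\in\Z[t]$.  Choose $b\geq1$ at
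least as large as the degrees of $C$ and $CS$, and put $w=Cu$.

If $\gamma\in\Gamma$ has lower row $(c,d)$, then $\Omega(\gamma z)=(cz+d)^{-2}\Omega(z)$, whence
$$
u(\gamma z)=u(z)-\frac{c\,\Omega(z)}{\pi i(cz+d)}.
$$
Thus $u$ takes infinitely many values on a generic orbit, and so $t$ and $w$ are algebraically
independent.  Fix an integer $L\geq2$.  By linear algebra there is a non-zero $X\in\Z[t,w]$, of
degree at most $L$ in each variable, whose expansion is
$$
X=\beta q^\nu+\cdots\quad\text{with}\quad\beta\neq0\quad\text{and}\quad\nu\geq L^2.
$$

Let $p\nmid2\beta$, let $k$ be the order of $\overline{G}_p$ at $0$, and let $\lambda=[q^p]$ on
$\F_p[[q]]$.  By \eqref{G defin}, $\lambda$ vanishes on the polynomials in $t$ of degree at most $k$.
For $\phi\in\F_p[t]$ and $s\geq0$, the rule $D(h\Omega)=\theta h+uh$ gives
$$
D\big(\phi\,C^{s+1}u^s\Omega\big)
=\frac{s+2}{2}\,\phi\,w^{s+1}+\big(C\,\theta\phi+(s+1)\phi\,\theta C\big)w^s+s\,C^2S\,\phi\,w^{s-1},
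$$
the last term being absent for $s=0$.  As $\lambda\circ D=0$, induction on $s$ shows that
\begin{align}\label{general claim}
\lambda(\phi\,w^s)=0\quad\text{whenever}\quad\deg\phi+bs\leq k\quad\text{and}\quad s\leq p-2.
\end{align}

Write $p=a\nu+r$ with $0\leq r<\nu$.  Then $\lambda(X^at^r)=\beta^a\neq0$.  Every monomial $t^iw^s$ of
$X^at^r$ satisfies $s\leq aL\leq p/L<p-1$ and $i+bs\leq(b+1)p/L+\nu$.  By \eqref{general claim},
$$
k<(b+1)p/L+\nu.
$$
The numbers $\beta$ and $\nu$ do not depend on $p$, and $L$ is arbitrary.  The lemma follows.
\end{proof}

\subsection{The location of the roots}

\begin{lemma}\label{location}
There is a compact, nowhere dense set $Z\subset\C$ with connected complement such that every open
neighborhood of $Z$ contains all roots of $F_m$ for all large $m$.
\end{lemma}
\begin{proof}
Let $\mathcal{F}$ be the set of $z\in\h$ such that $|cz+d|>1$ for all lower rows $(c,d)$ of elements
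of $\Gamma$ with $c\neq0$.  This is the exterior of the isometric circles; see \cite{Fo29}.  It is
open, contains a half plane $\Im z>y_0$, and is stable under upward translation.  Hence it is
connected.  Its closure meets every orbit.  Therefore $U=f(\mathcal{F})\cup\{\infty\}$ is open,
connected and dense in the Riemann sphere.  We let $Z$ be its complement.

Regard $f$ as a meromorphic function of $q$ in the unit disc, and let $x_0\in U$.  For
$z\in\mathcal{F}$ and $c\neq0$ we have $\Im\gamma z<\Im z$.  Thus the equation $f(q)=x_0$ has a unique
solution of least modulus, and this solution is simple.  Choose $r<1$ larger than its modulus, but
so small that there is no other solution with $|q|\leq r$.  For $x$ near $x_0$, the equation $f(q)=x$
again has exactly one solution $q(x)$ in that disc.  By \eqref{generating} and the residue theorem,
$$
F_m(x)=q(x)^{-m}+O(r^{-m}),
$$
uniformly for finite $x$ near $x_0$.  Hence $x_0$ has a neighborhood free of roots of $F_m$ for all
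large $m$.  The complement in the sphere of an open neighborhood of $Z$ is a compact subset of $U$,
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hauptmodul}]
The compact set $Z\cup\{0\}$ has empty interior and connected complement.  By Lavrentiev's theorem,
a special case of \cite[Theorem 20.5]{Ru87}, every continuous function on it is a uniform limit of
polynomials.  We approximate $|x|$, subtract the constant term, and perturb the other coefficients.
This gives a polynomial $T\in\Q(i)[x]$ with $T(0)=0$ and a bounded open set $V\supset Z$ such that
$$
\Re T(x)>|x|-\tfrac12\quad\text{for all } x\in V.
$$
Choose an integer $N\geq1$ with $NT\in\Z[i][x]$, and put $M=N\sup_V|T|$.

Let $p$ be so large that all roots of $F_p$ lie in $V$.  Let $A\neq x$ be an irreducible factor of
$F_p$, with roots $x_1,\ldots,x_d$.  Since $|A(0)|\geq1$, the inequality of arithmetic and geometric
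means gives $\sum|x_l|\geq d$.  Hence $\sum T(x_l)$ has positive real part.  By \eqref{frobenius},
$\overline{A}=x^d$, so all power sums of the $x_l$ with positive exponent are divisible by $p$.  Thus
$N\sum T(x_l)$ is a non-zero element of $p\Z[i]$, and $d\geq p/M$.

By Lemmas~\ref{general multiplicity} and~\ref{newton}, we have $F_p=A_1B$ with $A_1$ irreducible and
$\deg B=o(p)$.  For large $p$, the polynomial $B$ therefore has no irreducible factor other than $x$.
\end{proof}

\section{Concluding remarks}\label{conclusion}

Our method shows that nearly all roots in one residue class modulo $p$ are conjugate.  It does not
connect residue classes in different Frobenius orbits.  For example, when $J_2$ splits modulo $p$,
we cannot rule out that $J_{2p}$ is a product of two factors of degree about $p$.  This is the first
obstacle to proving Conjecture~\ref{conj} in general.  For higher powers $m=p^a$ there is a different
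obstacle, since the argument of Lemma~\ref{trace} gives a lower bound proportional to $p$ rather
than to $m$.

As for Galois groups, the primes $p\equiv7\pmod8$ are missing from Theorem~\ref{galois} because we
have no upper bound for the power of $2$ dividing $J_p'(744)$ in that case.  To distinguish $S_p$
from $A_p$, one would have to decide whether the discriminant of $J_p$ is a square.

\end{document}
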